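\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Surfaces as fibres of the algebraic reduction]{Surfaces as fibres of the algebraic reduction of a compact complex manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

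\begin{abstract}
By a theorem of Kawai and Ueno, a surface which is a general fibre of the algebraic reduction of a compact complex manifold has Kodaira dimension at most $0$. We determine which classes of such surfaces actually occur: all of them except the ruled surfaces of genus at least $2$ and the secondary Kodaira surfaces. The two delicate cases are those of secondary Kodaira and bielliptic surfaces, both of which carry a canonical elliptic pencil. We prove that in the first case the pencil extends meromorphically across every degenerate fibre, and show by an example that in the second case it need not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The classification of non-algebraic compact complex manifolds begins with the algebraic reduction. After a modification, any compact complex manifold $X$ admits a holomorphic map $f : X \to Y$ onto a projective manifold such that all meromorphic functions on $X$ come from $Y$ (see \cite{ueno} for a reference). The dimension of $Y$ is the algebraic dimension $a(X)$, and the first thing one would like to know about $f$ is what its general fibre can be. If the fibre is a curve, it is elliptic. The subject of this paper is the next case, $a(X) = \dim X - 2$, where the basic restriction was found by Kawai \cite{kawai} for threefolds and by Ueno (\cite{ueno}, \S 12) in general.

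\begin{theorem*}
\emph{\textbf{(Kawai-Ueno)}} If $a(X) = \dim X - 2$, the general fibre of the algebraic reduction of $X$ is a surface of Kodaira dimension $0$ or $-\infty$.
\end{theorem*}

This leaves the question of which classes of such surfaces really appear (see Remark 12.5 in \cite{ueno}). When $X$ is bimeromorphic to a K\"ahler manifold, the answer is part of the structure theory of Fujiki \cite{fujiki-C}: the fibre is bimeromorphic to a torus, a K3 surface or a ruled surface over an elliptic curve. That theory rests on the compactness of cycle spaces, which allows one to carry out canonical constructions on all the fibres at once, as in the relative Albanese map of Fujiki and Campana \cite{campana}. For arbitrary $X$ this tool is missing, and the list is longer. Hopf surfaces, for instance, appear as fibres in twistor spaces \cite{fujiki-hopf}. Ruled surfaces of genus at least $2$ were addressed by Kuhlmann \cite{kuhlmann}; see also \cite{fujiki-top}, where they figure as an exceptional case.

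We give the complete list in Theorem \ref{thm:result}. In every dimension $n \ge 3$, the classes that occur are exactly those of K3 surfaces, Enriques surfaces, tori, bielliptic surfaces, primary Kodaira surfaces, rational surfaces, ruled surfaces of genus $1$ and surfaces of class VII. This is a statement about classes, and we do not attempt to decide which individual surfaces in a class occur.

The main new points concern secondary Kodaira and bielliptic surfaces. A surface of either kind has a canonical elliptic pencil over $\CP^1$ with three or four multiple fibres. In a family, these pencils define a meromorphic function on the union of the smooth fibres, which suggests that neither class can occur. However, the function might have an essential singularity along a degenerate fibre, and the two classes turn out to behave differently. For secondary Kodaira surfaces we prove that the function always extends. The proof makes no assumption on the degenerate fibre, and so it does not use the descriptions of particular degenerations of Kodaira surfaces given in \cite{friedman-sb, schroer-siebert}. For bielliptic surfaces, of each of the seven types, we construct compact threefolds of algebraic dimension $1$ on which it does not extend. The construction is an equivariant form of the known degenerations of tori to unions of Hopf surfaces (see \cite{oda, persson}). The other examples are obtained by standard methods, and we include them, together with a short proof for ruled surfaces, in order to make the argument complete.

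Section \ref{sect:preliminaries} fixes the terminology and collects the results that we quote. In Section \ref{sect:degeneration} we study abelian integrals on degenerating primary Kodaira surfaces. The classification is stated and proved in Section \ref{sect:main}.

\section{Preliminaries} \label{sect:preliminaries}

Our references are \cite{ueno} for algebraic reductions and \cite{bhpv} for surfaces. Manifolds are connected, and a surface is a compact complex manifold of dimension $2$. We write $\cM(X)$ for the field of meromorphic functions on $X$, $\D$ for a disc about $0$ with coordinate $t$, and $\D^*$ for $\D \setminus \{0\}$.

\begin{definition}
A surjective holomorphic map $f : X \to Y$ from a compact complex manifold to a projective manifold is an \emph{algebraic reduction} if $f^*\cM(Y) = \cM(X)$. We denote by $Y^\circ \subseteq Y$ the Zariski open set of its regular values, and put $X^\circ = f^{-1}(Y^\circ)$ and $X_y = f^{-1}(y)$.
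\end{definition}

Every compact complex manifold has a modification which admits an algebraic reduction. It is unique up to bimeromorphic equivalence, and its fibres are connected. To recognize algebraic reductions we will use the following observation. If $X \to B$ is a surjective map of compact complex manifolds with connected fibres, then a meromorphic function on $X$ which is constant on almost all fibres comes from $B$. Indeed, the image of its graph in $B \times \CP^1$ is analytic and projects bimeromorphically onto $B$.

A surface will be said to belong to the class of its minimal model. The classes of Kodaira dimension $\kappa \le 0$ are distinguished as follows.
\[
\begin{array}{l|ccc}
 & \kappa & b_1 & p_g \\ \hline
\textrm{rational} & -\infty & 0 & 0 \\
\textrm{class VII} & -\infty & 1 & 0 \\
\textrm{ruled of genus } g \ge 1 & -\infty & 2g & 0 \\
\textrm{Enriques} & 0 & 0 & 0 \\
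\textrm{K3} & 0 & 0 & 1 \\
\textrm{secondary Kodaira} & 0 & 1 & 0 \\
\textrm{bielliptic} & 0 & 2 & 0 \\
\textrm{primary Kodaira} & 0 & 3 & 1 \\
\textrm{torus} & 0 & 4 & 1
\end{array}
\]
The plurigenera of surfaces are deformation invariants \cite{iitaka}. Hence, if $a(X) = \dim X - 2$, all the fibres $X_y$ with $y \in Y^\circ$ belong to one class, which depends only on the bimeromorphic type of $X$.

We will need the explicit form of Kodaira surfaces (\cite{kodaira-structure}, \S 6 and \cite{bhpv}, V.5). A minimal primary Kodaira surface is a quotient $\C^2/\Gamma$, where $\Gamma$ acts freely by transformations
\[
(z, w) \longmapsto (z + \lambda, \ w + \bar\lambda z + \beta).
\]
The numbers $\lambda$ form a lattice $\Lambda \subset \C$. The elements with $\lambda = 0$ make up the centre of $\Gamma$, and are the translations of $w$ by a second lattice $\Lambda'$. Now let $S$ be any surface of the primary Kodaira class, so that $\pi_1(S) = \Gamma$. The spaces of holomorphic $1$-forms and $2$-forms on $S$ are spanned by $\theta = dz$ and $\Omega = dz \wedge dw$. We write $\theta(\gamma) \in \Lambda$ for the period of $\theta$ along $\gamma \in \Gamma$. The Albanese map $S \to \C/\Lambda$, obtained by integrating $\theta$, has connected fibres, and computing a commutator gives
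\begin{equation} \label{commute}
\gamma\gamma' = \gamma'\gamma \iff \theta(\gamma), \, \theta(\gamma') \textrm{ are linearly dependent over } \R.
\end{equation}

\begin{definition}
For points $x, x'$ of a surface $S$ of the primary Kodaira class, we put
\[
\Psi_S(x, x') = \frac{\wp(u; \Lambda)^6}{\Delta(\Lambda)} \in \CP^1, \qquad u = \int_x^{x'} \theta \in \C/\Lambda,
\]
where $\wp$ is the Weierstrass function and $\Delta = g_2^3 - 27g_3^2$.
\end{definition}

By homogeneity, $\Psi_S$ does not change when $\theta$ is rescaled, so it depends only on $S$.

The canonical bundle of a minimal secondary Kodaira surface has finite order $m > 1$, and the associated cyclic unramified cover is a primary Kodaira surface. Thus any surface $S$ of the secondary Kodaira class has a canonical cyclic cover $S' \to S$ of the primary Kodaira class. Its deck group has a canonical generator $g$, defined by $g^*\Omega = e^{2\pi i/m}\Omega$. Since $b_1(S) = 1$, there are no nonzero holomorphic $1$-forms on $S$, so $g^*\theta = \chi\theta$ with $\chi \ne 1$. Therefore the map
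\[
u : S' \longrightarrow \C/\Lambda, \qquad u(x) = \int_x^{gx}\theta
\]
is nonconstant and satisfies $u(gx) = \chi u(x)$, where $\chi\Lambda = \Lambda$. It follows that $x \mapsto \Psi_{S'}(x, gx)$ descends to a nonconstant holomorphic map
\begin{equation} \label{canonical-function}
\psi_S : S \longrightarrow \CP^1,
\end{equation}
which involves no choices. In a smooth family, the cover $S'$ and the generator $g$ extend locally over the base. So does the form $\theta$, by Grauert's theorem, since $h^{1,0}(S') = 1$ is constant. Hence the maps $\psi_S$ form a holomorphic map on the total space of any smooth family.

We will use the following three general results.

\begin{theorem} \label{thm:semistable}
Let $\cX \to \D$ be a proper surjective holomorphic map from a reduced irreducible complex space, which over $\D^*$ is a submersion of manifolds. After shrinking $\D$, a base change $t \mapsto t^N$ and a modification supported over $0$, the total space is smooth and the central fibre is a reduced divisor with simple normal crossings.
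\end{theorem}

\begin{proof}
This is the semistable reduction theorem of \cite{kkms}; see \cite{persson} for its use in the analytic category.
\end{proof}

\begin{theorem} \label{thm:covers}
Let $Z$ be a normal complex space and $A \subset Z$ a nowhere dense analytic subset. Every finite unramified cover of $Z \setminus A$ extends to a finite holomorphic map from a normal space onto $Z$.
\end{theorem}

\begin{proof}
This is the extension theorem of Grauert and Remmert \cite{grauert-remmert}.
\end{proof}

\begin{theorem} \label{thm:levi}
Let $U$ be a polydisc and $\psi$ a meromorphic function on $\D^* \times U$. Suppose that for all $w$ in a nonempty open subset of $U$, the restriction $\psi(\,\cdot\,, w)$ is defined and extends meromorphically to $\D$. Then $\psi$ extends meromorphically to $\D \times U$. Moreover, on any complex manifold meromorphic functions extend across analytic subsets of codimension at least $2$.
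\end{theorem}

\begin{proof}
These are Levi's extension theorems; see Chapter 1 of \cite{siu}.
\end{proof}

We close this section with two facts needed for the examples. Let $F = \C/\Lambda$ be an elliptic curve and $B$ a compact complex manifold. A holomorphic principal $F$-bundle on $B$ has a Chern class $c \in H^2(B, \Lambda)$. The long exact sequence associated with $\Lambda \subset \cO_B$ shows that a class $c$ arises in this way if and only if its image in $H^2(B, \cO_B)$ is zero.

\begin{lemma} \label{thm:bundle}
If the Chern class of a principal $F$-bundle $P \to B$ is not torsion, then $\cM(P) = \cM(B)$.
\end{lemma}

\begin{proof}
In the rational Leray spectral sequence, a basis $e_1, e_2$ of $H^1(F)$ transgresses to the components $c_1, c_2$ of $c$, so $d_2(e_1e_2) = c_1 \otimes e_2 - c_2 \otimes e_1 \ne 0$. Hence every line bundle on $P$ has degree $0$ on the fibres. A meromorphic function is a quotient of two sections of a line bundle, so it is constant on almost all fibres.
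\end{proof}

\begin{theorem} \label{thm:twist}
Let $\Sigma_0 \to C$ be a relatively minimal elliptic surface with a section and with $p_g(\Sigma_0) > 0$. Then one can reglue $\Sigma_0$ over an open cover of $C$, using translations by local sections, so as to obtain an elliptic surface $\Sigma \to C$ with $\cM(\Sigma) = \cM(C)$.
\end{theorem}

\begin{proof}
See \S 11 of \cite{kodaira-elliptic}. The group classifying these regluings contains a quotient of $\C^{p_g}$ by a countable subgroup, and only its torsion elements give algebraic surfaces.
\end{proof}

\section{Abelian integrals on degenerating Kodaira surfaces} \label{sect:degeneration}

By Theorem \ref{thm:levi}, extending the functions \eqref{canonical-function} across degenerate fibres is a question about families over a disc. It is answered by the following theorem.

\begin{theorem} \label{thm:degeneration}
Let $p : \cX \to \D$ be a proper surjective holomorphic map from a reduced irreducible complex space. Suppose that over $\D^*$ it is a submersion of manifolds, whose fibres $\cX_t$ are surfaces of the primary Kodaira class. Then for any two holomorphic sections $\sigma, \sigma' : \D \to \cX$ of $p$, the map
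\[
\D^* \longrightarrow \CP^1, \qquad t \longmapsto \Psi_{\cX_t}\left(\sigma(t), \sigma'(t)\right)
\]
extends holomorphically to $\D$.
\end{theorem}

The proof has four steps.

\begin{enumerate}
\item[1.] We choose the forms $\theta$ on the fibres so that all their integrals have the shape $A(t) + B(t)\log t$, with $A$ and $B$ holomorphic.
\item[2.] This proves the theorem if the Albanese curve of $\cX_t$ degenerates. If it does not, we are reduced to showing that $\theta$ has no residues on the central fibre.
\item[3.] Comparing two estimates for the volume of $\cX_t$, we show that near a point where $\theta$ has a residue, the local loops generate an infinite cyclic subgroup of $\pi_1(\cX_t)$.
\item[4.] Using \eqref{commute}, we deduce that a residue would disconnect a fibre of the Albanese map.
\end{enumerate}

\begin{proof}
The conclusion may be checked after a base change $t \mapsto t^N$, and sections lift to modifications supported over $0$. By Theorem \ref{thm:semistable}, we can therefore assume that $\cX$ is smooth and that $\cX_0 = \bigcup_j Z_j$ is a reduced, connected divisor with simple normal crossings. Every section of $p$ then meets $\cX_0$ at a smooth point of $\cX_0$. We shrink $\D$ whenever necessary.

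\subsection*{Step 1}
The sheaf $p_*\Omega^1_{\cX/\D}(\log \cX_0)$ is coherent and torsion-free of rank $1$. Let $\theta$ be a generator. It restricts to a nonzero closed holomorphic $1$-form on each $\cX_t$ with $t \ne 0$. It does not vanish identically on $\cX_0$, for otherwise it would be divisible by $t$.

Near a point of $\cX_0$ there are coordinates $z_0, z_1, z_2$ with $t = z_0 \cdots z_k$, where $0 \le k \le 2$. By the relative logarithmic Poincar\'e lemma (\cite{steenbrink}, \S 1), along the fibres we have
\begin{equation} \label{local}
\theta = \sum_{j=0}^k a_j(t) \frac{dz_j}{z_j} + dH,
\end{equation}
where the $a_j$ and $H$ are holomorphic. The $a_j$ are determined up to adding the same function of $t$ to all of them. We number the components locally so that $Z_j = \{z_j = 0\}$. By a \emph{chart} we mean a polydisc $W = \{|z_0|, |z_1|, |z_2| < \varepsilon\}$ such that the coordinates and the expression \eqref{local} are defined on a neighbourhood of its closure. For small $t \ne 0$, the set $W \cap \cX_t$ is connected, with fundamental group $\Z^k$. The loop which rotates $z_j$ positively and $z_l$ negatively has period $2\pi i(a_j(t) - a_l(t))$.

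By the Lebesgue number lemma, a compact set $K \subseteq \cX_0$ can be covered by finitely many arbitrarily small charts centred on $K$, in such a way that any two of them which intersect lie in a common chart centred on $K$. We call such a cover \emph{fine}.

Let $s, s'$ be sections of $p$ contained in a chart $W$, with $s(0) \in Z_l$ and $s'(0) \in Z_j$. Along $s$, the coordinate $z_l$ is $t$ times a unit and the other coordinates among $z_0, \ldots, z_k$ are units, and similarly along $s'$. Integrating \eqref{local} along a path in $W \cap \cX_t$ which varies continuously with $\log t$, we get
\begin{equation} \label{log}
\int_{s(t)}^{s'(t)} \theta = A(t) + B(t)\log t,
\end{equation}
where $A$ is holomorphic on $\D$ and $B = a_j - a_l$.

Now take a fine cover $\{V_\alpha\}$ of $\cX_0$ and a section $s_\alpha$ in each $V_\alpha$. Since the sets $V_\alpha \cap \cX_t$ are connected, any path in $\cX_t$ between two given sections is homotopic to a concatenation of paths of the kind just considered, with the $s_\alpha(t)$ as intermediate points. Hence \eqref{log} holds, with $A$ and $B$ holomorphic on $\D$, for any two sections and any path between them. In particular it holds for all periods, and for
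\[
u(t) = \int_{\sigma(t)}^{\sigma'(t)} \theta.
\]

\subsection*{Step 2}
The period lattices $\Lambda_t$ form a local system of rank $2$ on $\D^*$. Its monodromy sends $A + B\log t$ to $A + B\log t + 2\pi i B$, so it is unipotent. Choose a basis $\omega_1, \omega_2$ with $\Imag \tau > 0$, where $\tau = \omega_2/\omega_1$, such that the monodromy is
\[
\omega_1 \longmapsto \omega_1, \qquad \omega_2 \longmapsto \omega_2 + b\,\omega_1, \qquad b \in \Z.
\]
Then $\omega_1$ is holomorphic on $\D$. The function $q = e^{2\pi i \tau}$ is single-valued and bounded, so it is holomorphic on $\D$ too, and it vanishes to order $b$ at $0$. In particular $b \ge 0$, and $\tau = O(|\log |t||)$ along a ray.

We claim that $\omega_1(0) \ne 0$. Otherwise all periods tend to $0$ along a ray. Then $a_j(0) = a_l(0)$ in every chart, so $\theta$ restricts to a holomorphic $1$-form on each $Z_j$. Every loop in $Z_j$ can be moved off the other components and then into the nearby fibres, so this form has no periods, and it vanishes because $Z_j$ is compact. This contradicts the choice of $\theta$. Dividing $\theta$ by $\omega_1$, we may thus assume that $\Lambda_t = \Z + \Z\tau(t)$.

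Suppose that $b > 0$, and write $u = A + B\log t$. The monodromy changes $u$ by the period $2\pi i B$. This period is single-valued, hence an integer $e$. Therefore $v = e^{2\pi i u} = t^{e}\exp(2\pi i A)$ is meromorphic on $\D$. Unless $u(t) \in \Lambda_t$ for all $t$, in which case there is nothing to prove, the expansions
\[
\frac{\wp(u; \Lambda_t)}{(2\pi i)^2} = \frac{1}{12} + \sum_{n \in \Z} \frac{q^n v}{(1 - q^n v)^2} - 2\sum_{n \ge 1} \frac{q^n}{(1-q^n)^2}, \qquad \frac{\Delta(\Lambda_t)}{(2\pi)^{12}} = q\prod_{n \ge 1}(1 - q^n)^{24}
\]
show that both functions are meromorphic at $0$. Indeed, $q(0) = 0$, so after finitely many meromorphic terms are removed, the series converge uniformly near $0$. This proves the theorem for $b > 0$.

From now on $b = 0$. Then $\tau$ is holomorphic on $\D$ with $\Imag \tau(0) > 0$, and no period has a logarithmic term. The coefficient $B$ in \eqref{log} is therefore independent of the path. It vanishes if $s$ and $s'$ meet the same component $Z_j$, because they can then be joined through a chain of charts with $k = 0$. Fixing $s$ and letting $s'$ meet $Z_j$, we obtain a holomorphic function $B_j$ for every component. In every chart $a_j - a_l = B_j - B_l$, so we can take $a_j = B_j$ in \eqref{local}. Put
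\[
h_j = B_j(0) \in \C.
\]
If $Z_j$ meets $Z_l$, then $2\pi i(B_j - B_l)$ is an integral combination of $1$ and $\tau$, so it vanishes identically as soon as $h_j = h_l$. Thus, if all the $h_j$ are equal, then all the $B_j$ are equal, $u$ is holomorphic on $\D$, and the theorem follows. We assume that the $h_j$ are not all equal and derive a contradiction.

\subsection*{Step 3}
Let $W$ be a chart in which $h_0, \ldots, h_k$ are not all equal. We show that the image of $\pi_1(W \cap \cX_t)$ in $\Gamma = \pi_1(\cX_t)$ is generated by a single element, which has nonzero period.

This is clear for $k = 1$, so let $k = 2$. By \eqref{commute}, the periods of $\theta$ on $\pi_1(W \cap \cX_t) = \Z^2$ form a group of rank at most $1$, and they are not all zero. Hence $\Z^2$ has a basis $\ell, \delta$ with $\theta(\ell) \ne 0$ and $\theta(\delta) = 0$. The image of $\delta$ in $\Gamma$ is central, so it is the translation of $w$ by some $\beta \in \Lambda'_t$. We must show that $\beta = 0$.

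Suppose not. Let $T \subset W \cap \cX_t$ be a real torus on which $|z_1|$ and $|z_2|$ are constant. The minimal model $\C^2/\Gamma$ is aspherical, so the image of $T$ in it is homotopic to the torus swept out by translating a loop representing $\ell$ by $(0, r\beta)$, $0 \le r \le 1$. Therefore
\begin{equation} \label{torus-period}
\int_T \Omega = \pm\, \theta(\ell)\, \beta,
\end{equation}
and
\[
\rho(t) := \frac{\int_{\cX_t} \Omega \wedge \overline{\Omega}}{\left|\int_T \Omega\right|^2} = 4 \cdot \frac{\area(\C/\Lambda_t)}{|\theta(\ell)|^2} \cdot \frac{\area(\C/\Lambda'_t)}{|\beta|^2}.
\]
The factor involving $\Lambda_t$ is bounded as $t \to 0$. Choose a basis $\beta_1, \beta_2$ of $\Lambda'_t$, varying continuously with $\log t$, such that $\beta \in \Z\beta_1$ and $\tau' = \beta_2/\beta_1$ lies in the upper half-plane. The last factor is at most $\Imag \tau'$. The computation \eqref{torus-period}, applied to the tori defined by the commuting pairs $(\ell, \beta_1)$ and $(\ell, \beta_2)$, exhibits $\tau'$ as a ratio of two periods of the holomorphic $2$-form. Hence $\tau'$ is a holomorphic function of $\log t$, which ranges over a half-plane. The Schwarz-Pick lemma gives $\Imag \tau' = O(|\log|t||)$ along a ray, and so
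\begin{equation} \label{upper}
\rho(t) = O\left(|\log |t||\right).
\end{equation}

On the other hand, on $W \cap \cX_t$ we can write
\[
\Omega = R(z_1, z_2)\, \frac{dz_1}{z_1} \wedge \frac{dz_2}{z_2}
\]
with $R$ holomorphic. The mean value of $R$ on each torus $|z_1| = e^{-x_1}$, $|z_2| = e^{-x_2}$ in $W \cap \cX_t$ is $\pm(2\pi)^{-2}\int_T\Omega$. The pair $(x_1, x_2)$ ranges over a triangle whose area is asymptotic to $\frac12(\log|t|)^2$. Applying the Cauchy-Schwarz inequality on each torus and integrating over the triangle, we get $\rho(t) \ge c\,(\log|t|)^2$ for small $t$, with $c > 0$. This contradicts \eqref{upper}, so $\beta = 0$.

\subsection*{Step 4}
Choose an $\R$-linear function $\varphi : \C \to \R$ and a compact interval $I$ of positive length such that no $\varphi(h_j)$ lies in $I$, while some lie on each side of $I$. Let $K'$ be the union of the curves $Z_j \cap Z_l$ for which $\varphi(h_j)$ and $\varphi(h_l)$ are on opposite sides of $I$. It is nonempty because $\cX_0$ is connected. Let $K$ be a connected component of $K'$. Take a fine cover $\{V_\alpha\}$ of $K$ so small that the closure of $V = \bigcup V_\alpha$ is disjoint from $K' \setminus K$. Then
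\begin{equation} \label{boundary}
\partial V \cap K' = \emptyset,
\end{equation}
and $V_t = V \cap \cX_t$ is connected for small $t$. Step 3 applies to every chart centred on $K$.

We first determine the periods of $\theta$ on $V_t$. For $x \in V_\alpha \cap \cX_t$, the image of $\pi_1(V_\alpha \cap \cX_t, x)$ in $\pi_1(\cX_t, x)$ is infinite cyclic. If $x$ also lies in $V_{\alpha'}$, the two images are nontrivial subgroups of one infinite cyclic group, coming from a chart that contains $V_\alpha \cup V_{\alpha'}$, so they are commensurable. Fix $x$ and $\alpha$, and let $\ell$ generate the image. Transporting it from chart to chart along a loop $\gamma$ in $V_t$ based at $x$, we find nonzero integers $r, r'$ with
\[
\gamma\,\ell^{r}\,\gamma^{-1} = \ell^{r'} \quad \textrm{in } \pi_1(\cX_t, x).
\]
Taking periods gives $r = r'$, since $\theta(\ell) \ne 0$. By \eqref{commute}, $\theta(\gamma)$ is then a real multiple of $\theta(\ell)$. Thus there is a basis $\lambda(t), \mu(t)$ of $\Lambda_t$, consisting of fixed integral combinations of $1$ and $\tau(t)$, such that all periods of $\theta$ on $V_t$ lie in $\Z\lambda(t)$. Consequently
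\[
Q_t = \exp\left(\frac{2\pi i}{\lambda(t)}\int\theta\right)
\]
is a single-valued nonconstant holomorphic function on $V_t$, defined up to a constant factor.

Next we estimate $Q_t$. Let $J$ index the components $Z_j$ which meet $V$. By the definition of a chart, these are also the components which meet $\overline V$. Fix $j_0 \in J$. In each $V_\alpha$ the differences $2\pi i(B_j - B_l)$ are periods on $V_t$. As $K$ is connected, it follows that
\[
n_j = \frac{2\pi i\,(B_j - B_{j_0})}{\lambda}, \qquad j \in J,
\]
are integers, independent of $t$. We have $\varphi(h_j) = L(n_j)$ for the affine function
\[
L(r) = \varphi\left(h_{j_0} + \frac{r\lambda(0)}{2\pi i}\right), \qquad r \in \R,
\]
which is nonconstant because the components through a point of $K$ give values on both sides of $I$. So $I' = L^{-1}(I)$ is a compact interval of positive length which contains no $n_j$ and has some $n_j$ on each side.

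For every component $Z_j$, let $d_j$ be the norm of the canonical section of $\cO(Z_j)$ in some Hermitian metric. By \eqref{local}, the oscillation of $\log|Q_t| - \sum_{j \in J} n_j\log d_j$ on each $V_\alpha \cap \cX_t$ is bounded independently of $t$. The cover is finite and $V_t$ is connected, so we can choose the constant factor in $Q_t$ in such a way that, uniformly on $V_t$,
\begin{equation} \label{estimate}
\log|Q_t| = \sum_{j \in J} n_j \log d_j + O(1), \qquad \log|t| = \sum_{j \in J} \log d_j + O(1).
\end{equation}
Suppose that $t_\nu \to 0$ and that points $x_\nu \in V_{t_\nu}$ converge to $x \in \cX_0$. The functions $\log d_j$ are bounded above, and $\log d_j(x_\nu)$ is bounded if $x \notin Z_j$. Hence \eqref{estimate} shows that all limit points of $\log|Q_{t_\nu}(x_\nu)|/\log|t_\nu|$ lie in the convex hull of $\{n_j : x \in Z_j\}$. If one of them is in $I'$, this set has elements on both sides of $I'$, so $x \in K'$. In view of \eqref{boundary}, for small $t$ the set
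\[
\left\{ x \in V_t : \frac{\log|Q_t(x)|}{\log|t|} \in I' \right\}
\]
stays away from $\partial V$, and is therefore compact. Thus $Q_t$ is proper over the open annulus
\[
\mathbb{A}_t = \left\{\xi \in \C^* : \frac{\log|\xi|}{\log|t|} \textrm{ lies in the interior of } I' \right\}.
\]
Along a section in $V$ which meets $Z_j$, the ratio $\log|Q_t|/\log|t|$ tends to $n_j$. It therefore takes values on both sides of $I'$, and since $V_t$ is connected, the image of $Q_t$ meets $\mathbb{A}_t$. Being open, and proper over $\mathbb{A}_t$, the function $Q_t$ takes every value in $\mathbb{A}_t$.

The modulus of $\mathbb{A}_t$ tends to infinity as $t \to 0$, whereas $\mu/\lambda$ stays bounded. So for small $t$ the annulus contains two distinct points $\xi$ and $\xi' = e^{2\pi i\mu/\lambda}\xi$. The sets $Q_t^{-1}(\xi)$ and $Q_t^{-1}(\xi')$ are nonempty, compact and disjoint, and they lie in the same fibre of the Albanese map $\cX_t \to \C/\Lambda_t$. Each is open in that fibre, because locally both $Q_t$ and the Albanese map have the same level sets as a primitive of $\theta$. This contradicts the connectedness of the fibre, and the theorem is proved.
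\end{proof}

\section{The fibres of the algebraic reduction} \label{sect:main}

We can now state the main result.

\begin{theorem} \label{thm:result}
Let $n \ge 3$. A class of surfaces is the class of the general fibre of the algebraic reduction of some compact complex manifold of dimension $n$ and algebraic dimension $n - 2$ if and only if it is one of the following:
\begin{enumerate}
\item[(i)] K3 surfaces, tori, Enriques surfaces, bielliptic surfaces, primary Kodaira surfaces;
\item[(ii)] rational surfaces, ruled surfaces of genus $1$, surfaces of class VII.
\end{enumerate}
Moreover, all seven types of bielliptic surfaces occur.
\end{theorem}

For the classes excluded by their holomorphic tensors we use the following lemma. It is the higher rank form of the argument for line bundles in \S 12 of \cite{ueno}, and holds for fibres of any dimension.

\begin{lemma} \label{thm:sections}
Let $f : X \to Y$ be an algebraic reduction and $\cF$ a coherent sheaf on $X$ which is locally free on $X^\circ$. For all $y$ in a nonempty Zariski open subset of $Y^\circ$, sections of $\cF|_{X_y}$ which are linearly independent over $\C$ are linearly independent at the general point of $X_y$.
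\end{lemma}

\begin{proof}
The sheaves $R^if_*\cF$ are coherent. On the Zariski open subset of $Y^\circ$ where they are all locally free, the fibre of $f_*\cF$ at $y$ is $H^0(X_y, \cF|_{X_y})$. Since $Y$ is projective, there are a line bundle $N$ on $Y$ and sections $s_1, \ldots, s_r$ of $f_*\cF \otimes N$ which form a basis over a nonempty Zariski open set. Regard them as sections of $\cF \otimes f^*N$, and suppose they are dependent at every point of $X^\circ$. Let $s_1, \ldots, s_k$ be a maximal generically independent subfamily. Then, modulo torsion,
\[
s_{k+1} = \varphi_1 s_1 + \ldots + \varphi_k s_k,
\]
where the $\varphi_i$ are locally defined meromorphic functions. They are unique, so they belong to $\cM(X) = f^*\cM(Y)$. This makes the $s_i$ dependent over $\C$ on a general fibre, which is a contradiction. So the $s_i$ are independent outside a proper analytic subset of $X$, and this subset does not contain the general fibre.
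\end{proof}

\begin{proof}[Proof that no other class occurs]
Let $f : X \to Y$ be an algebraic reduction whose general fibre is a surface. Lemma \ref{thm:sections}, applied to the powers of the relative canonical bundle, shows that all plurigenera of the smooth fibres are at most $1$, so $\kappa \le 0$. Applied to $\Omega^1_{X/Y}$, it excludes ruled surfaces of genus at least $2$, since such a surface has two independent $1$-forms which come from a curve and are therefore proportional at every point.

It remains to exclude the secondary Kodaira class. Suppose that the smooth fibres belong to it. The maps \eqref{canonical-function} form a holomorphic map $\psi : X^\circ \to \CP^1$ which is nonconstant on every fibre. We will show that $\psi$ is meromorphic on $X$, contradicting $\cM(X) = f^*\cM(Y)$. By Theorem \ref{thm:levi}, it suffices to prove that $\psi \circ \iota$ extends across $0$ for every holomorphic map $\iota : \D \to X$ with $\iota(\D^*) \subset X^\circ$.

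Let $\mathcal{S}$ be the normalization of the closure of $\D^* \times_Y X$ in $\D \times_Y X$, where $\D$ maps to $Y$ by $f \circ \iota$. It is proper over $\D$, and $\iota$ defines a section $s : \D \to \mathcal{S}$. The part $\mathcal{S}^*$ over $\D^*$ is a smooth family of surfaces $\mathcal{S}_t$ of the secondary Kodaira class, and the section gives a splitting
\[
\pi_1(\mathcal{S}^*) = \pi_1(\mathcal{S}_t) \rtimes \Z.
\]
The subgroup $\Gamma \subset \pi_1(\mathcal{S}_t)$ of the canonical cover is invariant under monodromy. Hence $\Gamma \rtimes \Z$ defines a finite unramified cover $\cX^* \to \mathcal{S}^*$ which restricts to the canonical cover of every fibre, and $s$ lifts to a section $\sigma$ of $\cX^*$. The canonical generators $g$ of the deck groups give a second lift $\sigma' = g\sigma$. By Theorem \ref{thm:covers}, the cover extends to a finite map $\cX \to \mathcal{S}$. Both lifts extend across $0$ by the Riemann extension theorem, because this map is finite. By construction,
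\[
\psi(\iota(t)) = \Psi_{\cX_t}\left(\sigma(t), \sigma'(t)\right),
\]
and Theorem \ref{thm:degeneration} applies.
\end{proof}

For the converse it is enough to treat $n = 3$. Indeed, if $X \to C$ is an algebraic reduction of a threefold onto a curve, then every meromorphic function on $X \times \CP^{n-3}$ is constant on almost all fibres of the map to $C \times \CP^{n-3}$, so this map is an algebraic reduction as well.

\begin{proof}[Proof that the listed classes other than the bielliptic one occur]
There are K3 surfaces, tori and surfaces of class VII of algebraic dimension $0$. If $S$ is one of them, the projection $S \times \CP^1 \to \CP^1$ is an algebraic reduction.

There are Enriques surfaces \cite{barth-peters} and rational surfaces \cite{mcmullen} with an automorphism of positive entropy. Let $S$ be such a surface and $\gamma$ such an automorphism. Then $\gamma^*$ has nef real eigenvectors $e_+, e_-$ with eigenvalues different from $1$ and with $(e_+ + e_-)^2 > 0$ (see \cite{cantat}). Let $X$ be the suspension of $\gamma$, that is, the quotient of $S \times \C^*$ by $(x, \xi) \mapsto (\gamma x, 2\xi)$. It is a fibre bundle over $C = \C^*/2^{\Z}$. A meromorphic function on $X$ which does not come from $C$ gives a line bundle whose restriction to a general fibre has a pencil of sections. The class of this restriction is $\gamma^*$-invariant, hence orthogonal to $e_\pm$. It is the sum of an effective fixed part and a nonzero nef moving part, so the moving part is orthogonal to $e_+ + e_-$. This contradicts the Hodge index theorem. Thus $X \to C$ is an algebraic reduction.

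For the two remaining classes, let $T$ be a $2$-dimensional torus with $a(T) = 1$. Its algebraic reduction $T \to C$ is a quotient by an elliptic curve $E$, and the fibres are the only irreducible curves on $T$. Choose $N \in \Pic^0(T)$ such that $N|_E$ is not torsion, and let $X = \mathbb{P}(\cO_T \oplus N)$. For $k \ne 0$ the bundle $N^k$ has no nonzero meromorphic section, since the divisor of such a section would miss a general fibre. The Laurent coefficients of a meromorphic function on $X$ along the zero section of $N$ are meromorphic sections of the powers of $N$. Hence $\cM(X) = \cM(T) = \cM(C)$, and the fibres of $X \to C$ are ruled surfaces of genus $1$.

Finally, the projection $H^2(T, \R) \to H^2(T, \cO_T) \cong \C$ is surjective. So we can choose $c_1, c_2 \in H^2(T, \Z)$ whose images are independent over $\R$, with $c_1 \cdot E \ne 0$. There is then a non-real number $\tau$ such that $c_1 + \tau c_2$ has zero image in $H^2(T, \cO_T)$. Let $X \to T$ be a principal bundle with fibre $\C/(\Z + \Z\tau)$ and Chern class $c_1 + \tau c_2$. By Lemma \ref{thm:bundle}, $\cM(X) = \cM(C)$. The fibres of $X \to C$ are principal elliptic bundles over $E$ with nonzero Chern class, in other words, primary Kodaira surfaces.
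\end{proof}

Before treating bielliptic surfaces, let us see why the argument used for secondary Kodaira surfaces does not exclude them. Their canonical cover is a torus, so the fundamental group is abelian, and \eqref{commute} has no analogue. As a result, the integral of a $1$-form between two sections can have a term $\frac{\lambda}{2\pi i}\log t$ although the period lattice is constant, and then its Weierstrass function has an essential singularity at $t = 0$. The following construction produces such a term.

\begin{proof}[Proof that all types of bielliptic surfaces occur]
By the Bagnera-de Franchis classification (\cite{bhpv}, V.5), a minimal bielliptic surface is a quotient $(E \times F)/G$ of a product of elliptic curves. Here $G = \Z/m \times \Z/k$ acts faithfully on $E$ by translations, and the seven types are
\[
(m, k) = (2,1), \ (2,2), \ (3,1), \ (3,3), \ (4,1), \ (4,2), \ (6,1).
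\]
On $F = \C/\Lambda$, a generator $g$ of $\Z/m$ acts as multiplication by $\zeta = e^{2\pi i/m}$, and $\Z/k$ acts by translations. Fix a type and such an action on $F$. We scale $\Lambda$ so that $1 \in \Lambda$, and then $\zeta^a \in \Lambda$ for all $a$.

Let $\Sigma_0 \to C$ be the elliptic modular surface of level $12$ \cite{shioda}. It has $p_g > 0$, and its group of sections $(\Z/12)^2$ acts on it by translations. Each singular fibre is a cycle of twelve $(-2)$-curves, which this group rotates transitively. Fix one singular fibre. Choose a basis of $(\Z/12)^2$ so that the first factor rotates this cycle and the second preserves each of its components, and embed $G$ in $(\Z/12)^2$ factor by factor. Let $\Sigma \to C$ be given by Theorem \ref{thm:twist}. The regluing translations commute with $G$, so $G$ acts on $\Sigma$, and locally over $C$ the action is the same as on $\Sigma_0$. Let $D$ be a component of the chosen fibre in $\Sigma$, and put $D_a = g^a(D)$ for $a \in \Z/m$. These curves are pairwise disjoint since $12/m \ge 2$, and each is preserved by $\Z/k$.

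We now construct a principal $F$-bundle $P \to \Sigma$. Let $\Sigma' = \Sigma \setminus \bigcup D_a$. On an open set $U \subset \Sigma$ where each $D_a$ has an equation $s_a$, the formula
\[
\eta_U = \frac{1}{2\pi i}\sum_{a \in \Z/m} \zeta^a \log s_a \pmod{\Lambda}
\]
defines a holomorphic map $\eta_U : U \cap \Sigma' \to F$. A different choice of equations changes it by a map which is holomorphic on all of $U$. We define $P$ by gluing the sets $U \times F$ to $\Sigma' \times F$, identifying $(x, z) \in U \times F$ with $(x, z + \eta_U(x)) \in \Sigma' \times F$ for $x \in U \cap \Sigma'$, and to one another by the differences of the $\eta_U$. Up to sign, the Chern class of $P$ is $\sum \zeta^a [D_a] \in H^2(\Sigma, \Lambda)$. It takes the value $-2$ on $D$, so it is not torsion, and by Lemma \ref{thm:bundle},
\[
\cM(P) = \cM(\Sigma) = \cM(C).
\]

The diagonal action of $G$ on $\Sigma' \times F$ extends holomorphically to $P$. For $\Z/k$ this holds because the group preserves each $D_a$ and acts on $F$ by translations. As for $g$, if $s_a$ is an equation of $D_a$ on $gU$, then $s_a \circ g$ is an equation of $D_{a-1}$ on $U$. Hence $\eta_{gU} \circ g - \zeta\eta_U$ extends holomorphically to $U$, and so does the expression
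\[
(x, z) \longmapsto \left(gx, \ \zeta z + \zeta\eta_U(x) - \eta_{gU}(gx)\right)
\]
of $g$ in the local trivializations.

Let $X$ be a resolution of $P/G$ which is an isomorphism over its smooth locus. The field $\cM(X)$ is contained in $\cM(P) = \cM(C)$, so $X \to C$ is an algebraic reduction. If $E$ is a smooth fibre of $\Sigma \to C$, the corresponding fibre of $P$ is $E \times F$, on which $G$ acts freely. The corresponding fibre of $X$ is $(E \times F)/G$, a bielliptic surface of the prescribed type. This completes the proof of Theorem \ref{thm:result}.
\end{proof}

\end{document}
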